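\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sep}{\medskip\centerline{*}\medskip}

\title{Optimal Uniform Estimates and the Divergence of the Riemann--Siegel Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Riemann--Siegel expansion of $Z(t)$, an asymptotic formula is proved for the remainder after $K$ terms, with an error that is uniform in both $K$ and $t$. The expansion is shown to diverge for every $t$, and its coefficients are shown to obey the law derived formally by Berry in 1995. Truncation at the least term leaves an error of order $t^{-1/4}e^{-\pi t}$, whose coefficient is computed, and the optimal weight of the expansion is determined. In the critical strip an explicit inequality is given for all orders. It improves the accuracy guaranteed by the expansion from about $e^{-0.13t}$ to about $e^{-\pi t}$.
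\end{abstract}

\section{Introduction and Main Results}

This paper determines how the Riemann--Siegel expansion of the zeta function behaves at high orders, and how accurate it can be made. The expansion, published by Siegel in 1932 \cite{Si}, is the standard means of computing $\zeta(s)$ far from the real axis.

We take our point of view from Costin and Kruskal \cite{CK}. They compare a function $f$ with a formal series $\sum f_rx^{-r}$ through the {\em weight}
\begin{equation}\label{weight}
w(K)=\sup_{x\ge x_0}\;x^K\Big|f(x)-\sum_{r<K}f_rx^{-r}\Big| ,
\end{equation}
that is, through inequalities which hold for all $x$ and all $K$ at once. For a class of differential equations they show that on a Stokes line the best weight exceeds $|f_K|$ by a factor of order $\sqrt K$. The supremum is decided in a window of about $\sqrt K$ terms around the least term, and inequalities of this precision detect the exponentially small corrections. We carry this idea over to the Riemann--Siegel series. Here there is no differential equation, and the coefficients depend on the fractional part of the variable.

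For $t\ge2\pi$ put
$$a=\sqrt{t/2\pi},\qquad N=[a],\qquad p=a-N .$$
Let $\theta(t)=\arg\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$ and $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$. The Riemann--Siegel formula reads
\begin{equation}\label{RS}
Z(t)=2\sum_{n\le N}\frac{\cos(\theta(t)-t\log n)}{\sqrt n}
+\frac{(-1)^{N-1}}{\sqrt a}\Big(\sum_{r<K}\frac{C_r(p)}{a^r}+R_K(t)\Big).
\end{equation}
The $C_r$ are entire functions, $C_0(p)=\cos2\pi(p^2-p-\frac1{16})/\cos2\pi p$, and $R_K=O(a^{-K})$ for each fixed $K$.

Gabcke \cite{Ga} gave explicit bounds for the first eleven remainders. Arias de Reyna \cite{AR} bounded all orders, on and off the critical line. His bounds have the form $\mathrm{const}\,\Gamma(r/2)2^{-r}$ for the coefficients and $\mathrm{const}\,\Gamma(K/2)(1.1/a)^K$ for the remainders. With the best choice of $K$ they guarantee an accuracy of about $e^{-0.13t}$.

Berry \cite{Be} (see also \cite{BK}) studied the high orders by formal manipulations, supported by numerical computation. He concluded that the series diverges, that its coefficients behave as in (\ref{late}) below, and that truncation near $K=2\pi t$ leaves a remainder of order $e^{-\pi t}$. To our knowledge none of these three statements has been proved. We prove all of them, and obtain in addition a formula for $R_K(t)$ that holds for all $K$ and $t$.

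The proof rests on an exact integral for the remainder. Such representations are due to Berry and Howls \cite{BH} and Boyd \cite{Bo} for integrals with isolated saddle points. In our case the adjacent saddle lies on a line of poles whose spacing is comparable to its width. This accounts for the theta series in the results.

Section 2 states the representation and the estimates that we need for it. The proofs are in Section 3. Section 4 deals with divergence and with the summation of the series.

We use throughout the notation
\begin{equation}\label{not}
\gamma_K=\frac{\Gamma(K/2)}{(\pi\sqrt2)^K},\qquad b_K=\frac{\sqrt K}{2\pi},\qquad
\epsilon_j=(-1)^{j(j+1)/2}\quad(j\in\ZZ).
\end{equation}
In sums over $m\ge0$ we write $\nu=2m+1$. Let
$$f_r(p)=\sum_{m\ge0}\epsilon_m e^{-\nu^2/4}\times
\begin{cases}\sin(\nu\sqrt r)\,\sin(\nu\pi p),& r\text{ even},\\
\cos(\nu\sqrt r)\,\cos(\nu\pi p),& r\text{ odd}.\end{cases}$$

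\begin{Th}\label{T1}
Uniformly in $r\ge1$ and $0\le p\le1$,
\begin{equation}\label{late}
C_r(p)=\frac{\Gamma(r/2)}{(\pi\sqrt2)^{r+1}}\Big(f_r(p)+O(r^{-1/2})\Big).
\end{equation}
Moreover $\limsup_{r\to\infty}|f_r(p)|>2/5$ for every $p$. In particular the Riemann--Siegel series diverges for every $t\ge 2\pi$.
\end{Th}

To describe the remainder, put $\xi_j=\frac{2j+1}8-\frac p2$ and
\begin{equation}\label{Phi}
\Phi(\lambda,p)=-\frac{\sin2\pi(p^2-p-\frac1{16})}{2\cos2\pi p}\,e^{-4\pi^2\lambda^2}
-\frac1{8\pi}\sum_{j\in\ZZ}\frac{\epsilon_j}{\xi_j}\,e^{-4\pi^2(\xi_j-\lambda)^2}.
\end{equation}
The poles at $p=\frac14,\frac34$ cancel. We will see that $\Phi$ is continuous on $\RR\times[0,1]$ and that $|\Phi|\le\mathrm{const}/(1+|\lambda|)$.

\begin{Th}\label{T2}
For all $t\ge2\pi$ and all $K\ge1$,
\begin{equation}\label{main}
R_K(t)=\frac{\gamma_K}{a^K}\left(\frac{\sqrt K}{2\sqrt\pi}\,\Phi(b_K-a,\,p)+O(1)\right),
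\end{equation}
where the constant in $O(1)$ is absolute.
\end{Th}

\begin{Co}\label{C1}
i) If $K=\lceil2\pi t\rceil$, then
$$R_K(t)=e^{-\pi t}\big(\Phi(0,p)+O(t^{-1/2})\big).$$
The function $\Phi(0,\cdot)$ is not zero: $\Phi(0,\frac12)=-0.117\ldots$

ii) The optimal weight of the expansion is
$$\sup_{t\ge2\pi}a^K|R_K(t)|=\gamma_K\left(\frac{\sqrt K}{2\sqrt\pi}\,W(b_K)+O(1)\right),$$
where $W(\beta)=\sup_{x\in\RR}|\Phi(\beta-x,x-[x])|$ is continuous, $1$-periodic and strictly positive.
\end{Co}

\noindent{\em Comments.}

1.) With $z=1-2p$, formula (\ref{late}) is Berry's. Berry also gave a formal expression for the remainder near the least term. We derive (\ref{Phi}) independently and have not matched the two expressions term by term.

2.) Part ii) of the corollary is the counterpart of the optimal weights of \cite{CK}. The constant which appears there, a maximum of Dawson's integral, is replaced by a periodic function of $\sqrt K$. The reason is that the coefficients oscillate on the scale $\sqrt K$, which is also the width of the window.

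3.) The terms near $r=2\pi t$ are $O(t^{-1/2}e^{-\pi t})$. Whenever $\Phi(0,p)\ne0$, the remainder in i) is therefore larger than these terms by a factor of order at least $\sqrt t$. The first omitted term is not a valid error estimate there.

4.) The function $\theta(t)$ contains a term $\frac12\arctan e^{-\pi t}$ which is invisible in its Stirling series \cite{Ga,Br}. It contributes to $\Phi$ at leading order. To isolate it one has to multiply two divergent series up to an order proportional to $t$, and this is where inequalities uniform in $K$ are needed.

\sep

Similar results hold in the critical strip. Let $s=\sigma+it$, and let $\chi$ be the factor in $\zeta(s)=\chi(s)\zeta(1-s)$. The Riemann--Siegel integral formula \cite{Si} states that
\begin{equation}\label{Sieg}
\zeta(s)=\mathcal R(s)+\chi(s)\,\overline{\mathcal R(1-\bar s)},\qquad
\mathcal R(s)=\int_{0\swarrow1}\frac{x^{-s}e^{\pi ix^2}}{2i\sin\pi x}\,dx .
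\end{equation}
The path is a line of slope $1$, directed downwards, which crosses the real axis between $0$ and $1$. With $\theta_0=t\log a-\frac t2-\frac\pi8$, the expansion of $\mathcal R$ studied in \cite{AR} is
\begin{equation}\label{expR}
\mathcal R(s)=\sum_{n\le N}n^{-s}+(-1)^{N-1}a^{-\sigma}e^{-i\theta_0}
\Big(\sum_{r<K}\frac{B_r(p)}{a^r}+T_K\Big).
\end{equation}
The coefficients $B_r$, which also depend on $\sigma$, are given in (\ref{HB}).

\begin{Th}\label{T3}
Let $0<\sigma<1$. For all $t\ge2\pi$ and $K\ge1$,
\begin{equation}\label{explicit}
|T_K|\le\frac{K+3}{6\sin\pi\sigma}\;\frac{\Gamma(K/2)}{(\pi\sqrt2\,a)^K}.
\end{equation}
Also $T_K=O(\sqrt K\,\gamma_Ka^{-K})$ and $B_r=O(\gamma_r)$ for $r\ge1$, with constants depending only on $\sigma$. The number $\pi\sqrt2$ cannot be increased for any $\sigma$ and $p$, since $\limsup_r|B_r(p)|/\gamma_r\ge e^{-1/4}/4\pi$.
\end{Th}

Thus $T_K=O(e^{-\pi t})$ for $K=\lceil2\pi t\rceil$. We do not treat $\sigma\notin(0,1)$, and we do not compute the constants in the $O$-terms.

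\section{Optimal estimates for a class of integrals}

In this section $0<\sigma<1$, and constants depend only on $\sigma$. Let $\ell$ be the line $e^{i\pi/4}\RR$, directed upwards. On the $v$-plane cut along $(-\infty,-1]$ define
\begin{equation}\label{omega}
\omega(v)=\frac12+\frac{v-\log(1+v)}{v^2}=\frac12+\int_0^1\frac{u\,du}{1+uv},
\end{equation}
$$G(v,y)=(1+v)^{-\sigma}e^{2\pi iy^2\omega(v)}.$$
Write $G=\sum_rG_r(y)v^r$ near $v=0$. For $a>0$ and $0<p<1$, now regarded as independent variables, set
\begin{equation}\label{HB}
H(a,p)=e^{-\frac{i\pi}8}\int_\ell\frac{G(y/a,y)\,dy}{2i\sin\pi(y+p)},\qquad
B_r(p)=e^{-\frac{i\pi}8}\int_\ell\frac{y^rG_r(y)\,dy}{2i\sin\pi(y+p)} .
\end{equation}
Move the path in (\ref{Sieg}) across the poles $1,\dots,N$ and substitute $x=a+y$. This gives (\ref{expR}) with
$$T_K=H-\sum_{r<K}B_ra^{-r}.$$
The first coefficient is an integral evaluated by Riemann \cite{Si,AR}:
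\begin{equation}\label{B0}
B_0(p)=\frac{e^{2\pi i(p^2-p-1/16)}+i\sqrt2\,\sin\pi p}{2\cos2\pi p}.
\end{equation}
It is an entire function of $p$. By Lemma \ref{L1} below, $B_r$ and $T_K$ extend continuously to $0\le p\le 1$, so the endpoints need no separate treatment.

Let $q(x)=\frac12(x^2-1)-\log x$, which is nonnegative for $x>0$. For $\Re b\ge0$, $\Im b>0$ define
\begin{equation}\label{Lam}
\Lambda(b,p)=\int_0^\infty\frac{e^{2\pi ib^2q(x)}}{\sin\pi(p-(1+x)b)}\,\frac{dx}{x^\sigma},
\qquad S(b)=\sin\pi(\sigma+2\pi ib^2).
\end{equation}
We consider the integrals
\begin{equation}\label{IK}
I_K[h](p)=\frac{e^{-i\pi/8}}{2\pi i}\int_0^{\infty e^{i\pi/4}}b^KS(b)\Lambda(b,p)h(b)\,db ,
\end{equation}
where $h$ is one of the functions
$$h_0=1,\qquad h_+=(1+b/a)^{-1},\qquad h_-=(1-b/a)^{-1}.$$

\begin{Le}\label{L1}
$\Lambda$ is holomorphic in the open first quadrant and continuous up to the positive imaginary axis, and
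\begin{equation}\label{crude}
|\Lambda(b,p)|\le\frac{\pi}{\sin\pi\sigma\,\sinh(\pi\Im b)} .
\end{equation}
For $K\ge1$ we have exactly
\begin{align}
a^KT_K&=I_K[h_-](p)+(-1)^KI_K[h_+](1-p),\label{exT}\\
B_K(p)&=I_K[h_0](p)+(-1)^KI_K[h_0](1-p).\label{exB}
\end{align}
\end{Le}

The factor $S$ splits as
\begin{equation}\label{split}
S(b)=\tfrac12e^{i\pi(\sigma-1/2)}e^{-2\pi^2b^2}+\tfrac12e^{-i\pi(\sigma-1/2)}e^{2\pi^2b^2}.
\end{equation}
We call the corresponding parts of $I_K$ the first and the second part. The second part can be moved to the imaginary axis, where $\Lambda$ is small. The first has a saddle point at $b_K$ on the real axis, where the sine in (\ref{Lam}) vanishes infinitely often. The width of this saddle does not depend on $K$. We can therefore pass at a fixed distance from it and lose only a constant factor. The next two lemmas describe the integrand on such a path. Let
\begin{equation}\label{phi}
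\varphi(w)=\sum_{m\ge0}\epsilon_me^{i\pi\nu w}=\frac{\sin\pi w}{i\cos2\pi w}\qquad(\Im w>0).
\end{equation}
The closed form follows from $\epsilon_0=1$, $\epsilon_1=-1$ and $\epsilon_{m+2}=-\epsilon_m$.

\begin{Le}\label{L2}
For $b=\beta+i$ with $\beta\ge1$, uniformly in $p$,
$$b\,\Lambda(b,p)=i\sqrt2\,e^{i\pi/8}\varphi(2b-p)+O(1/\beta).$$
\end{Le}

\begin{Le}\label{L3}
Let $K\ge2$ and $b=b_K+\eta$, with $\Re b\ge1$ and $0\le\Im b\le1$. Then
$$b^{K-1}e^{-2\pi^2b^2}=\sqrt\pi\,\gamma_K\Big(e^{-4\pi^2\eta^2}+O(K^{-1/2}e^{-|\eta|^2})\Big).$$
\end{Le}

\begin{Pro}\label{P1}
Let $M=1$ for $h=h_0,h_+$, and $M=\sqrt K$ for $h=h_-$. Then, uniformly in $K\ge2$, $a>0$ and $p$, with $b=b_K+\eta$,
$$I_K[h](p)=\frac{e^{i\pi(\sigma-1/2)}\gamma_K}{2\sqrt{2\pi}}
\int_{\Im\eta=1}e^{-4\pi^2\eta^2}\varphi(2b-p)h(b)\,d\eta+O(MK^{-1/2}\gamma_K).$$
In particular $I_K[h]=O(M\gamma_K)$.
\end{Pro}

\section{Proofs and further results}

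The letter $C$ denotes constants which may change from line to line. We use freely that $\gamma_{K-1}$ is comparable to $K^{-1/2}\gamma_K$ for $K\ge2$, and that
\begin{equation}\label{gam}
\int_0^\infty\rho^{K-1}e^{-2\pi^2c\rho^2}d\rho=\tfrac12\gamma_Kc^{-K/2}\qquad(c>0).
\end{equation}

\noindent{\em Proof} of Lemma \ref{L1}.
In the first quadrant $|e^{2\pi ib^2q}|\le1$. By convexity,
$$|\sin\pi(p-(1+x)b)|\ge\sinh(\pi(1+x)\Im b)\ge(1+x)\sinh(\pi\Im b).$$
Since $\int_0^\infty x^{-\sigma}(1+x)^{-1}dx=\pi/\sin\pi\sigma$, this gives (\ref{crude}). The regularity of $\Lambda$ follows by dominated convergence.

On the two sides of the cut, at $v=-1-x\pm i0$, we have
$$v^2\omega(v)=q(x)\mp i\pi .$$
Thus the harmonic function $\Re\omega$ has nonnegative boundary values. It tends to $\frac12$ at infinity and to $+\infty$ at $v=-1$. By the minimum principle, $\Re\omega\ge0$ in the whole cut plane.

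For $y\in\ell$ we have $2\pi iy^2=-2\pi|y|^2$, and therefore $|G(v,y)|\le|1+v|^{-\sigma}$. Since $0<\sigma<1$, the contour in Cauchy's formula for $G(\cdot,y)$ can be collapsed onto the cut. With $b=-y/(1+x)$, the boundary values at $-1-x\pm i0$ are
$$x^{-\sigma}e^{2\pi ib^2q(x)}e^{\mp i\pi(\sigma+2\pi ib^2)}.$$
Hence
$$G(v,y)=\frac1\pi\int_0^\infty\frac{S(b)\,e^{2\pi ib^2q(x)}}{1+x+v}\,\frac{dx}{x^\sigma}.$$
Expand $(1+x+v)^{-1}$ to $K$ terms in $v$ and put $v=y/a$:
\begin{equation}\label{Grem}
G(y/a,y)-\sum_{r<K}\frac{y^rG_r(y)}{a^r}
=\frac1\pi\int_0^\infty\frac{(b/a)^K}{1-b/a}\,\frac{S(b)e^{2\pi ib^2q(x)}}{(1+x)\,x^{\sigma}}\,dx .
\end{equation}

Insert this in (\ref{HB}). On $\ell$ we have $|S|\le1$, $|1-b/a|\ge2^{-1/2}$ and $|\sin\pi(y+p)|\ge\sinh(\pi|y|/\sqrt2)$. So for $K\ge1$ the double integral converges absolutely, uniformly in $p$. Replacing $y$ by $b$ at fixed $x$ gives
$$T_K=\frac{e^{-i\pi/8}}{2\pi i}\int_\ell\frac{(b/a)^K}{1-b/a}\,S(b)\Lambda(b,p)\,db ,$$
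where $\Lambda$ is defined by (\ref{Lam}) on the lower half of $\ell$ as well. Since $\Lambda(-b,p)=\Lambda(b,1-p)$, this is (\ref{exT}). Finally $B_K=a^K(T_K-T_{K+1})$ gives (\ref{exB}). $\square$

\medskip
\noindent{\em Proof} of Lemma \ref{L2}.
With $u=b(x-1)$ we have $b^2q(x)=u^2\omega(u/b)$, and so
$$b\,\Lambda(b,p)=\int\frac{G(u/b,u)}{\sin\pi(p-2b-u)}\,du ,$$
taken along the ray from $-b$ through $0$. We deform this ray into a path $\mathcal C$ with three pieces: the horizontal segment from $-b$ to $-i$, the vertical segment from $-i$ to $0$, and the ray $e^{i\pi/4}\RR^+$.

In the region swept out, $\Im(2b+u)\ge1$. No pole is crossed, and the reciprocal of the sine is bounded there. At $u=-b$ the integrand is $O(|b+u|^{4\pi\beta-\sigma})$. It has Gaussian decay at infinity for $\arg b\le\arg u\le\pi/4$. The deformation is therefore legitimate.

We claim that
\begin{equation}\label{decay}
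|G(u/b,u)|\le Ce^{-11|u|}\quad\text{on }\mathcal C,\text{ uniformly in }\beta\ge1 .
\end{equation}

$\bullet$ On the vertical segment $|u/b|\le2^{-1/2}$, so $G$ is bounded.

$\bullet$ On the horizontal segment write $u=\rho-b$, with $0<\rho\le\beta$. Then
$$G=e^{\pi i(\rho^2-b^2)}(\rho/b)^{-\sigma-2\pi ib^2},$$
whose modulus is proportional to $\rho^{4\pi\beta-\sigma}$. Comparing with the value at $\rho=\beta$ we get $|G|\le C(\rho/\beta)^{4\pi\beta-1}\le Ce^{-11(\beta-\rho)}$.

$\bullet$ On the ray $\Re(u/b)\ge0$, so $\Re\omega(u/b)\ge\frac12$ by (\ref{omega}). Hence $|G|\le e^{-\pi|u|^2}$.

\smallskip
This proves (\ref{decay}). Let $\mathcal C_\infty$ be $\mathcal C$ with its horizontal piece prolonged to $-\infty-i$. The function $e^{2\pi iu^2}$ satisfies the bound (\ref{decay}) on $\mathcal C_\infty$. For $|u|\le\frac12\beta^{1/3}$, Taylor's formula gives
$$G(u/b,u)=e^{2\pi iu^2}\big(1+O((|u|+|u|^3)/\beta)\big).$$
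The rest of each path contributes $O(1/\beta)$. Thus
$$b\,\Lambda(b,p)=\int_{\mathcal C_\infty}\frac{e^{2\pi iu^2}\,du}{\sin\pi(p-2b-u)}+O(1/\beta).$$
For $\Im w\ge1$ we have $1/\sin\pi(p-w)=2i\sum_{m\ge0}e^{i\pi\nu(w-p)}$, with uniform convergence. Also
$$\int_{\mathcal C_\infty}e^{2\pi iu^2+i\pi\nu u}du=2^{-1/2}e^{i\pi/4-i\pi\nu^2/8}=2^{-1/2}e^{i\pi/8}\epsilon_m .$$
Termwise integration finishes the proof. $\square$

\medskip
\noindent{\em Proof} of Lemma \ref{L3}.
The modulus of the left side is at most $e^{4\pi^2}e^{\psi(|b|)}$, where $\psi(\rho)=(K-1)\log\rho-2\pi^2\rho^2$. We have $\psi''\le-4\pi^2$. The maximum of $\psi$ is at $b_{K-1}$, and $e^{\psi(b_{K-1})}=O(\gamma_K)$ by Stirling's formula. Since $\big||b|-b_{K-1}\big|\ge|\eta|-3$, the left side is $O(\gamma_Ke^{-2|\eta|^2})$. This settles the case of bounded $K$, and the case $|\eta|>K^{1/6}$.

In the remaining case Taylor's formula gives
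$$b^{K-1}e^{-2\pi^2b^2}=b_K^{K-1}e^{-K/2}\exp\Big(-4\pi^2\eta^2+O\big(K^{-1/2}(|\eta|+|\eta|^3)\big)\Big),$$
and $b_K^{K-1}e^{-K/2}=\sqrt\pi\,\gamma_K(1+O(1/K))$. $\square$

\medskip
\noindent{\em Proof} of Proposition \ref{P1}.
For $\pi/4\le\arg b\le\pi/2$ we have $|h|\le\sqrt2$ and $|e^{2\pi^2b^2}|\le1$. By (\ref{crude}), the second part of $I_K$ can be moved to the imaginary axis. It is then bounded by
$$C\int_0^\infty\frac{\rho^Ke^{-2\pi^2\rho^2}}{\sinh\pi\rho}\,d\rho\le C\gamma_{K-1}\le CK^{-1/2}\gamma_K .$$

In the first part we keep the segment $[0,1+i]$, which contributes $O(2^{K/2})=O(K^{-1/2}\gamma_K)$. We move the rest of the path to the half-line $\Im b=1$, $\Re b\ge1$. This is allowed because, by (\ref{crude}), $|e^{-2\pi^2b^2}\Lambda|\le Ce^{-\pi\Re b}$ for $1\le\Im b\le\Re b$.

On the whole line $\Im b=1$ we have
\begin{equation}\label{hb}
|h(b)|\le CM(1+|\eta|).
\end{equation}
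Indeed $|h_\pm|\le1+|b|\le1+b_K+|\eta|$. For $h_+$ we use in addition that $|h_+|\le1$ if $\Re b\ge0$, while $b_K\le|\eta|$ if $\Re b<0$.

Now write the integrand as $b^{K-1}e^{-2\pi^2b^2}\cdot b\Lambda\cdot h$ and apply Lemmas \ref{L2} and \ref{L3}. The function $\varphi(2b-p)$ is bounded on the line. Since $b_K\le\beta(1+|\eta|)$, the error in Lemma \ref{L2} is $O(K^{-1/2}(1+|\eta|))$. By (\ref{hb}), the errors integrate to $O(MK^{-1/2}\gamma_K)$. The main term has the coefficient
$$\frac{e^{-i\pi/8}}{2\pi i}\cdot\frac{e^{i\pi(\sigma-1/2)}}2\cdot i\sqrt2\,e^{i\pi/8}\cdot\sqrt\pi\,\gamma_K
=\frac{e^{i\pi(\sigma-1/2)}\gamma_K}{2\sqrt{2\pi}} .$$
Extending it to $\Re b<1$, where $|\eta|\ge b_K-1$, adds another $O(MK^{-1/2}\gamma_K)$. $\square$

\sep

\noindent{\em Proof} of Theorem \ref{T3}.
Choose $\alpha\in(0,\pi/4)$ with $\sin^2\alpha=1/(K+2)$. In (\ref{exT}), move the first parts to the ray $\arg b=\alpha$ and the second parts to the imaginary axis. By (\ref{crude}), $|\Lambda|\le1/(\Im b\,\sin\pi\sigma)$. On the ray $|h_-|\le1/\sin\alpha$ and $|h_+|\le1$, and on the imaginary axis $|h_\pm|\le1$. By (\ref{gam}),
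$$a^K|T_K|\le\frac{\gamma_K}{8\pi\sin\pi\sigma}
\left[\frac{(\cos2\alpha)^{-K/2}}{\sin\alpha}\Big(\frac1{\sin\alpha}+1\Big)+2\right].$$
Here $(\cos2\alpha)^{-K/2}=(1+2/K)^{K/2}<e$. The bracket is therefore less than
$$e\big(K+2+\sqrt{K+2}\big)+2<\tfrac32e\,(K+3)<\tfrac{8\pi}6(K+3).$$
This proves (\ref{explicit}).

The bounds $T_K=O(\sqrt K\gamma_Ka^{-K})$ and $B_K=O(\gamma_K)$ follow from Lemma \ref{L1} and Proposition \ref{P1} when $K\ge2$. For $K=1$ they follow from (\ref{explicit}), which was proved for all $a>0$ and $p$.

For $h=h_0$ the integral in Proposition \ref{P1} is computed term by term from (\ref{phi}), using
$$\int_{\Im\eta=1}e^{-4\pi^2\eta^2+2\pi i\nu\eta}d\eta=\frac{e^{-\nu^2/4}}{2\sqrt\pi}.$$
Then (\ref{exB}) becomes
\begin{equation}\label{lateB}
B_r(p)=\frac{e^{i\pi(\sigma-1/2)}\gamma_r}{4\pi\sqrt2}
\left[\sum_{m\ge0}\epsilon_me^{-\nu^2/4+i\nu\sqrt r}\big(e^{-i\pi\nu p}-(-1)^re^{i\pi\nu p}\big)+O(r^{-1/2})\right].
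\end{equation}
The lower bound for $|B_r|$ is deduced from this in Proposition \ref{P2}. $\square$

\sep

From now on in this section $\sigma=\frac12$ and $a=N+p\ge1$. To pass from $\mathcal R$ to $Z$ we need a uniform expansion of $e^{i\theta}$.

\begin{Le}\label{L4}
We have $e^{i(\theta-\theta_0)}=(1+ie^{-\pi t})^{1/2}D$, where $D$ has an expansion $\sum_jd_ja^{-2j}$ with $d_0=1$. For all $J\ge1$ and $a\ge1$,
\begin{equation}\label{Dexp}
\Big|D-\sum_{j<J}d_ja^{-2j}\Big|\le C\big(\tfrac23\big)^J\gamma_{2J}\,a^{-2J},
\qquad|d_J|\le C\big(\tfrac23\big)^J\gamma_{2J}.
\end{equation}
\end{Le}

\noindent{\em Proof.}
Let $\mu(w)=\log\Gamma(w+\frac12)-w\log w+w-\frac12\log2\pi$. For $s=\frac12+it$,
$$e^{2i\theta}=2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2)=e^{2i\theta_0}e^{\mu(it)}(1+ie^{-\pi t}).$$
Since $\theta-\theta_0\to0$ as $t\to\infty$, the first assertion holds with $D=e^{\mu(it)/2}$.

Binet's formula, with its path rotated, gives
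$$\mu(it)=\int_0^{\infty e^{-i\pi/3}}e^{-itx}k(x)\,dx,\qquad
k(x)=\frac1x\Big(\frac1{2\sinh(x/2)}-\frac1x\Big).$$
The function $k$ is holomorphic for $|x|<2\pi$ and bounded on the ray of integration. So its Taylor remainder after $L$ terms is at most $C(|x|/6)^L$ on the whole ray, for all $L\ge0$. On the ray $|e^{-itx}|=e^{-\sqrt3\,t|x|/2}$, and $3\sqrt3>5$. It follows that $f=\mu(it)$ has finite norm
$$\|f\|=\sup_{J\ge0,\ t\ge2\pi}\frac{(5t)^J}{J!}\,|r_Jf|,\qquad r_Jf=f-\sum_{j<J}f_jt^{-j}.$$
Note that $|f_j|\le\|f\|\,j!\,5^{-j}$. The identity
\begin{equation}\label{prod}
r_J(fg)=\sum_{j<J}f_jt^{-j}\,r_{J-j}g+g\,r_Jf
\end{equation}
and the inequality $\sum_{j=0}^Jj!(J-j)!\le3J!$ give $\|fg\|\le3\|f\|\,\|g\|$. Summing the exponential series we get $\|D\|<\infty$. Finally $t=2\pi a^2$, and $J!(10\pi)^{-J}=J(\pi/5)^J\gamma_{2J}$ with $\pi/5<2/3$. $\square$

\medskip
By (\ref{Sieg}), $Z(t)=2\Re\big(e^{i\theta}\mathcal R(\frac12+it)\big)$. Hence the last parenthesis in (\ref{RS}) equals
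\begin{equation}\label{par}
2\Re\big[(1+ie^{-\pi t})^{1/2}DH\big].
\end{equation}
Put $\tilde C_r=\sum_{2j\le r}d_jB_{r-2j}$. Letting $N\to\infty$ with $p$ fixed, uniqueness of asymptotic expansions gives $C_r=2\Re\tilde C_r$. We will also use that, by the log-convexity of $\Gamma$,
\begin{equation}\label{conv}
\gamma_{2j}\gamma_{K-2j}\le\gamma_1\gamma_{K-1}\le CK^{-1/2}\gamma_K\qquad(0<2j<K).
\end{equation}

\noindent{\em Proof} of Theorem \ref{T1}.
By (\ref{Dexp}), (\ref{conv}) and $B_r=O(\gamma_r)$, the terms of $\tilde C_r$ with $0<2j<r$ add up to $O(r^{-1/2}\gamma_r)$. The term with $2j=r$, if there is one, is $O((2/3)^{r/2}\gamma_r)$. Thus
$$C_r=2\Re B_r+O(r^{-1/2}\gamma_r).$$
The last factor in the sum (\ref{lateB}) is $-2i\sin\pi\nu p$ for even $r$ and $2\cos\pi\nu p$ for odd $r$. Taking real parts gives (\ref{late}). The statement on $\limsup|f_r|$ is proved in Proposition \ref{P2}. $\square$

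\medskip
\noindent{\em Proof} of Theorem \ref{T2}.
Since $R_1=C_1/a+R_2$, we may assume $K\ge2$. Put $\lambda=b_K-a$.

$\bullet$ {\em The product $DH$.} As in (\ref{prod}),
$$DH-\sum_{r<K}\frac{\tilde C_r}{a^r}=T_K+\sum_{0<2j<K}\frac{d_j}{a^{2j}}\,T_{K-2j}
+H\Big(D-\sum_{2j<K}\frac{d_j}{a^{2j}}\Big).$$
By Theorem \ref{T3}, $|T_{K-2j}|\le C\sqrt K\gamma_{K-2j}\,a^{2j-K}$. With (\ref{Dexp}) and (\ref{conv}), the middle sum is $O(\gamma_Ka^{-K})$. The last term obeys the same bound, by (\ref{Dexp}) with $J=\lceil K/2\rceil$ and because $H=B_0+T_1$ is bounded.

Next, $DH=B_0+O(1/a)$ and $(1+ie^{-\pi t})^{1/2}=1+\frac i2e^{-\pi t}+O(e^{-2\pi t})$. So (\ref{par}) gives
$$R_K=2\Re T_K-e^{-\pi t}\big(\Im B_0+O(1/a)\big)+O(\gamma_Ka^{-K}).$$
Apply Lemma \ref{L3} with $b=a$, and recall that $2\pi^2a^2=\pi t$. We get $a^{K-1}e^{-\pi t}=O(\gamma_K)$ and, multiplying the lemma by $a=b_K-\lambda$,
\begin{equation}\label{ept}
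a^Ke^{-\pi t}=\gamma_K\Big(\frac{\sqrt K}{2\sqrt\pi}\,e^{-4\pi^2\lambda^2}+O(1)\Big).
\end{equation}

$\bullet$ {\em The remainder $T_K$.} In (\ref{exT}) the term with $h_+$ is $O(\gamma_K)$. On the line $\Im\eta=1$,
$$h_-(b)=1-\frac{\eta}{b-a}-\frac{b_K}{b-a}=-\frac{b_K}{b-a}+O(1+|\eta|).$$
Put $\xi=b-a=\eta+\lambda$. Then $2b-p=p+2\xi+2N$, and $\varphi$ has period $2$. Proposition \ref{P1} yields
$$a^KT_K=-\gamma_K\,\frac{\sqrt K}{2\sqrt\pi}\,\frac{X}{2\pi\sqrt2}+O(\gamma_K),\qquad
X=\int_{\Im\xi=1}e^{-4\pi^2(\xi-\lambda)^2}\varphi(p+2\xi)\,\frac{d\xi}\xi .$$
Together with the first step, this proves (\ref{main}) with
\begin{equation}\label{Phi2}
\Phi(\lambda,p)=-\frac{\Re X}{\pi\sqrt2}-e^{-4\pi^2\lambda^2}\,\Im B_0(p).
\end{equation}
From this form we see that $\Phi$ is continuous on $\RR\times[0,1]$, that $\partial_\lambda\Phi$ is bounded, and that $|\Phi|\le C/(1+|\lambda|)$.

$\bullet$ {\em Evaluation of $\Phi$.} Let $p\ne\frac14,\frac34$. By (\ref{phi}), $X=-i\int_{\Im\xi=1}F\,d\xi$, where
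$$F(\xi)=e^{-4\pi^2(\xi-\lambda)^2}\,\frac{\sin\pi(p+2\xi)}{\xi\,\cos2\pi(p+2\xi)}$$
is real on the real axis. The conjugate of $\int_{\Im\xi=1}F\,d\xi$ is therefore the integral along $\Im\xi=-1$. The residue theorem gives $\Re X=-\pi\sum\operatorname{Res}F$. The poles are $0$ and the points $\xi_j$, with residues
$$\frac{\sin\pi p}{\cos2\pi p}\,e^{-4\pi^2\lambda^2}\qquad\text{and}\qquad
-\frac{\epsilon_j}{4\pi\sqrt2\,\xi_j}\,e^{-4\pi^2(\xi_j-\lambda)^2}.$$
In (\ref{Phi2}), the residue at $0$ cancels the part of $\Im B_0$ that contains $\sin\pi p$; see (\ref{B0}). What remains is (\ref{Phi}). $\square$

\medskip
\noindent{\em Proof} of Corollary \ref{C1}.
i) Here $K=4\pi^2a^2+O(1)$, so $\lambda=O(1/a)$. Combine (\ref{main}) with (\ref{ept}) and the boundedness of $\partial_\lambda\Phi$. At $p=\frac12$, (\ref{Phi}) gives
$$\Phi(0,\tfrac12)=-\tfrac12\sin\tfrac{3\pi}8+\tfrac2\pi\Big(e^{-\pi^2/16}+\tfrac13e^{-9\pi^2/16}-\cdots\Big)=-0.117\ldots$$

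ii) Take the supremum over $a\ge1$ in (\ref{main}). The values $x<1$ in the definition of $W(b_K)$ give $|\Phi|\le CK^{-1/2}$, so they affect only the error term. We can write
$$W(\beta)=\sup\{|\Phi(\beta-p+n,p)|:\ n\in\ZZ,\ 0\le p\le1\}.$$
This shows that $W$ is periodic. It is continuous because $\Phi$ is uniformly continuous.

To see that $W(\beta)>0$, fix $p\in(0,1)\setminus\{\frac14,\frac34\}$ and let $\lambda=\beta-p+n$ with $n\to\infty$. Replace $j$ by $j+4n$ in (\ref{Phi}). By dominated convergence,
$$\lambda\,\Phi(\lambda,p)\longrightarrow-\frac1{8\pi}\sum_{j\in\ZZ}\epsilon_j
\exp\Big(-4\pi^2\big(\tfrac{2j+1}8+\tfrac p2-\beta\big)^2\Big).$$
The last sum is an entire function of $p$. At $p=2\beta$ it equals $2(e^{-\pi^2/16}-e^{-9\pi^2/16}-\cdots)>0$. So it is nonzero for some admissible $p$, and $W(\beta)>0$. $\square$

\section{Divergence of the series and a summation property}

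The multipliers in (\ref{late}) and (\ref{lateB}) oscillate, and they vanish for some $r$ and $p$. We first show that they cannot tend to zero, which completes the proofs of Theorems \ref{T1} and \ref{T3}. We then show that the divergent series still determines $\mathcal R$, and hence $\zeta$, exactly.

\begin{Pro}\label{P2}
For every $p\in[0,1]$ and $\sigma\in(0,1)$,
$$\limsup_{r\to\infty}|f_r(p)|\ge\frac{\pi e^{-1/4}}{4\sqrt2}>\frac25,\qquad
\limsup_{r\to\infty}\frac{|B_r(p)|}{\gamma_r}\ge\frac{e^{-1/4}}{4\pi}.$$
\end{Pro}

\noindent{\em Proof.}
Along each parity class, $\sqrt r$ tends to infinity with increments tending to zero. Every point of $\RR/2\pi\ZZ$ is therefore a limit point of $\sqrt r$ along that class.

For even $r$ we have $f_r(p)=F(\sqrt r)$, where $F$ is continuous and $2\pi$-periodic, and
$$\frac1\pi\int_0^{2\pi}F(x)\sin x\,dx=e^{-1/4}\sin\pi p .$$
Hence $\max|F|\ge\frac\pi4e^{-1/4}|\sin\pi p|$. Odd $r$ gives the same bound with $\cos\pi p$. One of $|\sin\pi p|$, $|\cos\pi p|$ is at least $2^{-1/2}$, and the first inequality follows.

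In the same way, the sum in (\ref{lateB}) is a periodic function of $x=\sqrt r$ along each parity class. Its coefficient of $e^{ix}$ has modulus $2e^{-1/4}|\sin\pi p|$ or $2e^{-1/4}|\cos\pi p|$. This gives the second inequality. $\square$

\medskip
Since $\gamma_ra^{-r}\to\infty$ for each $a$, the terms of both series are unbounded for every $t$.

\begin{Pro}\label{P3}
Fix $p\in(0,1)$ and $\sigma\in(0,1)$. The function $H(\cdot,p)$ is holomorphic for $-\frac{3\pi}4<\arg a<\frac\pi4$. It is the Borel sum of level $2$ of $\sum_rB_r(p)a^{-r}$ in every direction $-\frac\pi2<\arg a<0$.
\end{Pro}

\noindent{\em Proof.}
For $a$ in the stated sector and $y\in\ell$, the point $y/a$ avoids the cut. Thus (\ref{HB}) defines a holomorphic function, and the proof of (\ref{exT}) applies unchanged.

Let $\delta>0$ be small and $|\arg a+\frac\pi4|\le\frac\pi2-2\delta$. Move the first parts in (\ref{exT}) to $\arg b=\frac\pi4-\delta$, and the second parts to $\arg b=\frac\pi4+\delta$. During this motion $\delta\le\arg(b/a)\le\pi-\delta$, so $|h_\pm|\le1/\sin\delta$. By (\ref{crude}) and (\ref{gam}),
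$$|T_K|\le C_\delta\,(\sin2\delta)^{-K/2}\,\gamma_K\,|a|^{-K}\qquad(K\ge1).$$
These are Gevrey estimates of order $\frac12$ in $1/a$.

By Watson's theorem \cite{Ba}, at most one holomorphic function satisfies such estimates, for a given series, in a sector of opening greater than $\pi/2$. That function is the Borel sum of level $2$ in the bisecting direction. Each direction $-\frac\pi2<\arg a<0$ bisects a sector of this kind. $\square$

\medskip
\noindent{\em Comment.}
The real values of $a$, which are the ones used in (\ref{expR}), lie at the edge of this range of directions. There $H$ is the limit of the Borel sums from below.

\end{document}
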